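\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Neighborly Polytopes from Stellar Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perles asked whether every simplicial polytope is a quotient of an even-dimensional neighborly polytope. We show that the answer is yes up to stellar subdivision, and that this holds even for all PL spheres. No subdivision is needed for the dual of any polytope built from simplices by products and iterated truncations, a family that includes all nestohedra and poset associahedra. The question for arbitrary simplicial polytopes remains open.
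\end{abstract}

\maketitle

\baselineskip=17pt

%
%
\section{Background}
\subsection{}

A polytope of dimension $2m$ is \emph{neighborly} if any $m$ of its vertices form a face. Such polytopes are simplicial, and their face numbers depend only on the dimension and the number of vertices. Their local structure is much harder to predict. Perles asked whether it is completely arbitrary:
\begin{quote}
\emph{Is every simplicial polytope a quotient (an iterated vertex figure) of a neighborly polytope of even dimension?}
\end{quote}
Sturmfels \cite{stu} studied this question through Gale duality and oriented matroids, and it is among the challenge problems of Ziegler's survey \cite{zie2}. Kortenkamp \cite{kor} gave a positive answer for $d$-polytopes with at most $d+4$ vertices.

Other evidence comes from the abundance of neighborly polytopes. Shemer \cite{she} produced superexponentially many by \emph{sewing}, which adds a vertex and keeps the dimension. Padrol \cite{pad} extended this operation and introduced \emph{Gale sewing}, which adds two vertices and two dimensions. Adiprasito and Padrol \cite{ap} showed that realization spaces of neighborly polytopes are universal.

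\subsection{}

We prove that Kortenkamp's conclusion survives any sequence of stellar subdivisions and wedges. In particular, there is no bound on the dimension or on the excess of vertices over dimension. In dual terms, every iterated truncation of a simplex is a face of a dual neighborly polytope. This settles the problem of Perles up to stellar subdivision. It does not settle the problem as originally posed, and Corollary~\ref{c:reduce} isolates the step that is missing.

The method combines the two kinds of sewing. Gale sewing first makes copies of chosen vertices of a quotient. Each copy carries a sign that can be chosen freely when the next vertex is sewn on, and these signs steer the new vertex to a prescribed place in the quotient.

Section~\ref{s:quot} states the results, and Section~\ref{s:construct} gives the inductive construction behind them. Section~\ref{s:family} applies it to several families of polytopes and complexes. The proofs of the two main steps are postponed to Section~\ref{s:proof}.

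%
%
\section{Quotients} \label{s:quot}
\subsection{}

We identify a simplicial polytope with its boundary complex, and all polytopes have positive dimension. The \emph{quotient} of $P$ by a face $F$ other than a facet is then the link $\lk_P F$.

\begin{defn}
A simplicial complex is a \emph{neighborly quotient} if it is isomorphic to a quotient of a neighborly polytope of even dimension.
\end{defn}

Two further operations take simplicial polytopes to simplicial polytopes.

\begin{defn}
The \emph{stellar subdivision} of $P$ at a nonempty face $\sigma$ removes the faces containing $\sigma$ and inserts the join $v * \partial\sigma * \lk_P \sigma$, where $v$ is a new vertex.

The \emph{wedge} of $P$ at a vertex $a$ has one new vertex $a'$. A set $F$ containing both $a$ and $a'$ is a face of the wedge if $F - a' \in P$. Any other set $F$ is a face if $F - \{a,a'\} \in P$.
\end{defn}

\noindent On the dual simple polytope, these are the truncation of a face and the wedge over a facet.

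\subsection{}

The main result is the following.

\begin{thm} \label{t:main}
Start with a simplicial $d$-polytope with at most $d+4$ vertices, and apply any sequence of stellar subdivisions, wedges, and quotients. The result is a neighborly quotient.

Moreover, a polytope obtained from the $d$-simplex by $t$ stellar subdivisions is a quotient of a neighborly $2m$-polytope with $2m+t+2$ vertices, where $m = d + t(d+1)$.
\end{thm}

\noindent It is deduced in Section~\ref{s:construct} from Theorem~\ref{t:const}.

\begin{exmp}
A stacked $d$-polytope with $n$ vertices arises from $t = n-d-1$ stellar subdivisions of facets. It is therefore a quotient of a neighborly polytope of dimension less than $2(d+1)(n-d)$.
\end{exmp}

\begin{exmp}
The barycentric subdivision of the boundary of the $d$-simplex arises from $t = 2^{d+1}-d-3$ stellar subdivisions. So the permutohedron is a face of a dual neighborly polytope of even dimension.
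\end{exmp}

\subsection{}

Adiprasito and Pak \cite{apak} proved Alexander's conjecture: two PL homeomorphic simplicial complexes have isomorphic iterated stellar subdivisions. With this, Theorem~\ref{t:main} reaches every PL sphere, polytopal or not.

\begin{thm} \label{t:sphere}
Every PL sphere, and in particular every simplicial polytope, has an iterated stellar subdivision that is a neighborly quotient.
\end{thm}

\begin{proof}
By \cite{apak}, some iterated stellar subdivision of the sphere is also an iterated stellar subdivision of the boundary of a simplex. Theorem~\ref{t:main} applies to it.
\end{proof}

%
%
\section{Constructions} \label{s:construct}
\subsection{}

We work with Gale diagrams. A \emph{configuration of rank $r \geq 1$} is a finite labeled family $V$ of linear forms on a real vector space $X$ of dimension $r$. It is \emph{generic} if any $r$ or fewer of its forms are linearly independent. Put
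$$K(V) \ := \ \{F \subseteq V \mid \text{no } x \in X \text{ makes all forms of } V - F \text{ positive}\}.$$
This is a simplicial complex, although some labels may fail to be vertices. It is unchanged when forms are multiplied by positive scalars. For $F \in K(V)$, the definition gives
\begin{equation} \label{e:link}
\lk_{K(V)} F \ = \ K(V - F).
\end{equation}

If points $z_e$ affinely span $\R^d$, their \emph{Gale transform} is the family of coordinate forms on their space of affine dependences. We use the following standard facts; see \cite[Section 5.4]{gru} or \cite[Lecture 6]{zie}.

\begin{enumerate}
\item[(G1)] The points are in general position exactly when their Gale transform $V$ is generic. In that case, $K(V)$ is the boundary complex of their convex hull.
\item[(G2)] If $V$ is generic and $\emptyset \in K(V)$, then $V$ can be positively rescaled to have sum zero. It is then the Gale transform of points in $\R^d$, where $d = |V|-r-1$.
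\item[(G3)] If $V$ is generic, small perturbations of $V$ do not change $K(V)$.
\end{enumerate}

\subsection{}

Write $\pos_W(x)$ for the number of forms of $W$ that are positive at $x$.

\begin{defn}
A configuration $W$ of rank $r$ is \emph{balanced of order $m \geq 0$} if $|W| = r+2m+1$ and $\pos_W(x) \geq m+1$ for all $x \neq 0$. It is a \emph{tower of order $m$} if there is a chain
$$W_0 \ \subset \ W_1 \ \subset \ \cdots \ \subset \ W_m = W$$
in which each $W_i$ is balanced of order $i$.
\end{defn}

Balanced configurations are the Gale duals of neighborly polytopes \cite{stu}, and towers correspond to the flags of universal faces used for sewing \cite{she, pad}. Both properties are invariant under positive rescaling. By compactness of the unit sphere, both are also preserved by small perturbations. Finally, a balanced configuration is generic, since $\pos_W(x) + \pos_W(-x) \geq 2m+2$ leaves at most $r-1$ forms to vanish at any $x \neq 0$.

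\begin{exmp}
In rank one, a balanced configuration consists of $m+1$ positive and $m+1$ negative multiples of one form. Removing one of each at a time shows that it is a tower.
\end{exmp}

\begin{defn}
A simplicial polytope $P$ \emph{lies in} a tower $W$ if $P \cong K(V)$ for some $V \subseteq W$.
\end{defn}

\begin{prop} \label{p:quot}
If $P$ lies in a tower of rank $r$ and order $m \geq 1$, then $P$ is a quotient of a neighborly $2m$-polytope with $2m+r+1$ vertices.
\end{prop}

\begin{proof}
At every $x \neq 0$, at least $m+1$ forms of the tower $W$ are negative. So every set of at most $m$ labels belongs to $K(W)$. By (G1) and (G2), the complex $K(W)$ is a neighborly $2m$-polytope with vertex set $W$. If $P \cong K(V)$, then $\emptyset \in K(V)$ says that $W - V$ is a face of $K(W)$. Its link is $K(V)$ by \eqref{e:link}.
\end{proof}

\subsection{}

The advantage of towers over arbitrary balanced configurations is that they can be carried through an induction.

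\begin{thm} \label{t:const}
Let $P$ be a simplicial $d$-polytope lying in a tower of rank $r$ and order $m$.
\begin{enumerate}
\item Every quotient of $P$ lies in the same tower.
\item Every wedge of $P$ lies in a tower of rank $r$ and order $m+1$.
\item Every stellar subdivision of $P$ lies in a tower of rank $r+1$ and order $m+d+1$.
\end{enumerate}
\end{thm}

\noindent The induction starts from a version of Kortenkamp's theorem that records a tower.

\begin{prop} \label{p:base}
Every simplicial $d$-polytope with at most $d+4$ vertices lies in a tower of positive order.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first claim follows from Proposition~\ref{p:base}, Theorem~\ref{t:const}, and Proposition~\ref{p:quot}. For the second, take the tower of rank one and order $d$. Let $V$ consist of one of its positive forms and all $d+1$ negative ones. The faces of $K(V)$ are the proper subsets of the negative forms, so $K(V)$ is the $d$-simplex. After $t$ stellar subdivisions, the rank is $t+1$ and the order is $d+t(d+1)$.
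\end{proof}

%
%
\section{Families of Quotients} \label{s:family}
\subsection{}

Many simple polytopes are built by products as well as truncations. Dually, a product is a join of boundary complexes.

\begin{prop} \label{p:trunc}
Let $R$ be a simple polytope obtained from simplices by taking products and truncating faces, in any order. Then the dual of $R$ is a neighborly quotient.
\end{prop}

\begin{proof}
Truncating a face $F$ of $R_2$ and then multiplying by $R_1$ has the same effect as truncating the face $R_1 \times F$ of $R_1 \times R_2$. So $R$ is an iterated truncation of a product of simplices. By Theorem~\ref{t:main}, it suffices to obtain $P * \partial A$ from $P$ by wedges and stellar subdivisions, for any simplex $A$.

Take wedges at a vertex $a$ of $P$ until $a$ and its copies form a set $A$ of the required size. The faces of the result that do not contain $A$ form $\partial A * (P - a)$, where $P - a$ denotes the deletion of $a$. The link of $A$ is $\lk_P a$. Stellar subdivision at $A$ therefore gives
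$$\partial A \, * \, \bigl((P-a) \ \cup \ v * \lk_P a\bigr) \ \cong \ \partial A * P. \qedhere$$
\end{proof}

\begin{cor}
Every graph associahedron, nestohedron, and poset associahedron in the sense of \cite{dfrs} is combinatorially equivalent to a face of a dual neighborly polytope of even dimension.
\end{cor}

\begin{proof}
Graph associahedra \cite{cd} and nestohedra \cite{fm, pos} are products of iterated truncations of simplices. By \cite[Section 3]{dfrs}, a poset associahedron is obtained from those of smaller posets by products with each other and with simplices, followed by truncations of faces.
\end{proof}

\subsection{}

One might try to refute Perles by finding a complex that never occurs as an induced subcomplex of a neighborly quotient. There is no such complex.

\begin{cor}
Every finite simplicial complex is an induced subcomplex of a neighborly quotient.
\end{cor}

\begin{proof}
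Let $L$ have vertices $1, \dots, n$. In the boundary of the simplex on $1, \dots, n+1$, perform stellar subdivisions at the minimal nonfaces of $L$. None of these contains another, so each is still a face when its turn comes. The subcomplex induced on $1, \dots, n$ is then $L$.
\end{proof}

What remains of the problem of Perles is to reverse a single move.

\begin{cor} \label{c:reduce}
The following are equivalent.
\begin{enumerate}
\item Every simplicial polytope is a neighborly quotient.
\item If a stellar subdivision of a simplicial polytope $P$ at one face is a neighborly quotient, then so is $P$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). For the converse, apply (2) backward along the sequence of subdivisions in Theorem~\ref{t:sphere}, all of whose terms are polytopes.
\end{proof}

%
%
\section{Proofs} \label{s:proof}
\subsection{}

Everything rests on a criterion for adding two nearly opposite forms.

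\begin{lem} \label{l:pair}
Let $U$ be balanced of order $m$, and let $f, g$ be linear forms. Suppose that $\pos_U(x) \geq m+2$ for every $x \neq 0$ with $f(x) = 0$ and $g(x) \leq 0$. Then $U \cup \{f, \, -f+\eps g\}$ is balanced of order $m+1$ for all sufficiently small $\eps > 0$.
\end{lem}

\begin{proof}
Let $Z$ be the set of unit vectors with $\pos_U(x) \leq m+1$, which is compact. We need one of the two new forms to be positive at each point of $Z$. Where $g > 0$, this holds because their sum is positive. On the compact set $Z \cap \{g \leq 0\}$, the form $f$ does not vanish. So $|f| > \eps |g|$ there once $\eps$ is small, and the two new forms have opposite signs.
\end{proof}

The next lemma is a form of Padrol's Gale sewing \cite{pad}. We include a short proof.

\begin{lem} \label{l:copy}
Let $U$ be balanced of order $m$, and let $e \in U$. There are forms $p$ and $q$, with $p$ arbitrarily close to $e$, such that $U \cup \{p,q\}$ is balanced of order $m+1$.
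\end{lem}

\begin{proof}
Use induction on the rank $r$. For $r = 1$, take $p = e$ and $q = -e$.

For $r > 1$, let $Y = \ker e$. The restriction $U'$ of $U - e$ to $Y$ is balanced of order $m$. By induction, there are forms $p', q'$ on $Y$ such that $U' \cup \{p',q'\}$ is balanced of order $m+1$. Choose $\xi$ with $e(\xi) = 1$, and extend $p'$ and $q'$ to $X$ so that they vanish at $\xi$.

For small $\delta > 0$, put $f = e - \delta p'$. The map $y \mapsto y + \delta p'(y)\, \xi$ identifies $Y$ with $\ker f$. Under this identification, $e$ restricts to $\delta p'$, the form $q'$ restricts to itself, and $U - e$ restricts to a small perturbation of $U'$. Hence the restriction of $U \cup \{q'\}$ to $\ker f$ is balanced of order $m+1$.

It follows that $\pos_U(x) \geq m+2$ for all nonzero $x \in \ker f$ with $q'(x) \leq 0$. Apply Lemma~\ref{l:pair} with $g = q'$, and take $p = f$.
\end{proof}

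We now raise the rank by one. In primal terms this is sewing \cite{she, pad}. What matters for us is that one sign in every pair is free, and that the result is again a tower. Let $s$ denote the last coordinate on $X \times \R$.

\begin{lem} \label{l:lift}
Let $W_0 \subset \cdots \subset W_m$ be a tower on $X$, with $m \geq 1$ and $W_i = W_{i-1} \cup \{p_i, q_i\}$. Choose any signs $\kappa_1, \dots, \kappa_m \in \{\pm 1\}$ and any $C > 0$. Then there are real numbers $\lambda_e$ such that
$$\{e - \lambda_e s \mid e \in W_m\} \ \cup \ \{\kappa_m s\}$$
is a tower of order $m$ on $X \times \R$, and
\begin{equation} \label{e:dom}
\kappa_i \, \lambda_{p_i} \ > \ C \sum_{e \in W_{i-1}} |\lambda_e| \qquad \text{for } 1 \leq i \leq m.
\end{equation}
\end{lem}

\begin{proof}
Put $\kappa_0 = 1$. We choose the numbers one pair at a time, so that
$$U_i \ := \ \{e - \lambda_e s \mid e \in W_i\} \ \cup \ \{\kappa_i s\}$$
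is a tower of order $i$. Note that $U_i$ has the correct size $(r+1) + 2i + 1$.

For $e \in W_0$, let $\lambda_e = 1$. We check that some form of $U_0$ is positive at each $(x,s) \neq 0$. If $s > 0$, use the form $s$. If $s \leq 0$ and $x \neq 0$, use $e - s$ for some $e \in W_0$ with $e(x) > 0$. If $s < 0$ and $x = 0$, use any $e - s$. So $U_0$ is balanced of order zero.

Suppose $U_{i-1}$ has been built. Perturb its form $\kappa_{i-1} s$ to $\kappa_{i-1}s + \delta q_i$, with $\delta > 0$ so small that we still have a tower. Rescale this form to $q_i - \lambda_{q_i} s$, where $\lambda_{q_i} = -\kappa_{i-1}/\delta$, and call the resulting tower $U$.

On the hyperplane $s = 0$, the configuration $U$ restricts to $W_i - p_i$. Since $W_i$ is balanced of order $i$, we have $\pos_U \geq i+1$ at every nonzero point with $s = 0$ and $p_i \leq 0$. As $U$ has order $i-1$, Lemma~\ref{l:pair} applies with $f = \kappa_i s$ and $g = p_i$, for either value of $\kappa_i$. It adds the pair
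$$\kappa_i s \qquad \text{and} \qquad -\kappa_i s + \eps p_i.$$
Rescaling the second form gives $U_i$, with $\lambda_{p_i} = \kappa_i/\eps$. Taking $\eps$ small enough ensures \eqref{e:dom}.
\end{proof}

\subsection{}

These lemmas give the inductive step.

\begin{proof}[Proof of Theorem~\ref{t:const}]
Let $P = K(V)$, where $V$ is contained in the tower $W$. Part (1) is \eqref{e:link}.

\emph{Wedges:} \ \ Given a vertex $a$, use Lemma~\ref{l:copy} to extend $W$ by a pair $\{a', q\}$ with $a'$ close to $a$. Let $G \subseteq V - a$. If some $x$ makes all of $G \cup \{a\}$ positive, then the same $x$ works for $G \cup \{a, a'\}$. By (G3), such an $x$ exists for $G \cup \{a'\}$ exactly when one exists for $G \cup \{a\}$. There are finitely many $G$, so one choice of $a'$ serves for all of them. Passing to complements shows that $K(V \cup \{a'\})$ is the wedge of $P$ at $a$.

\emph{Stellar subdivisions:} \ \ Let $\sigma = \{a_1, \dots, a_j\}$ be a face of $P$, so that $1 \leq j \leq d$. Extend it to a list $a_1, \dots, a_{d+1}$ of distinct vertices of $P$. Apply Lemma~\ref{l:copy} successively to
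$$a_{d+1}, \ a_d, \ \dots, \ a_1,$$
in this order. This extends $W$ to a tower $W'$ of order $m+d+1$, whose new pairs contain close copies $b_{d+1}, \dots, b_1$ of these forms. Let $V'$ be obtained from $V$ by replacing each $a_i$ with $b_i$. By (G3), we may identify $K(V')$ with $P$, and $\sigma$ with $\{b_1, \dots, b_j\}$.

Rescale $V'$ to have sum zero. By (G1) and (G2), it is the Gale transform of points $z_e$ in general position in $\R^d$, whose convex hull is $P$. For each facet $\tau$, choose an affine function $\varphi_\tau$ that vanishes at the $d$ vertices of $\tau$ and is positive at all other $z_e$. Choose $C \geq 1$ exceeding every ratio $\varphi_\tau(z_e)/\varphi_\tau(z_{e'})$ with nonzero denominator.

Now apply Lemma~\ref{l:lift} to $W'$, with $b_i$ playing the role of $p$ in its pair. Give this pair the sign $+1$ if $i \leq j$, and the sign $-1$ if $i > j$. The signs of the older pairs are arbitrary. The last pair contains $b_1$ and has sign $+1$. So we obtain a tower of rank $r+1$ and order $m+d+1$ containing
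$$V^+ \ := \ \{e - \lambda_e s \mid e \in V'\} \ \cup \ \{s\}.$$
Every form of $V' - \{b_1, \dots, b_i\}$ enters $W'$ before the pair containing $b_i$. Thus \eqref{e:dom} gives
\begin{equation} \label{e:lex}
|\lambda_{b_i}| \ > \ C \sum_{e \, \in \, V' - \{b_1, \dots, b_i\}} |\lambda_e|,
\end{equation}
where $\lambda_{b_i}$ is positive for $i \leq j$ and negative for $i > j$.

It remains to identify $K(V^+)$. By \eqref{e:lex} with $i = 1$, the sum $\Lambda = \sum_{e \in V'} \lambda_e$ is positive. Define a new point
$$z \ := \ \frac{1}{\Lambda} \sum_{e \in V'} \lambda_e z_e.$$
The affine dependences of the points $z_e$ together with $z$ are parametrized by $(x,s) \in X \times \R$. The coefficient of $z_e$ is $e(x) - \lambda_e s$, and that of $z$ is $\Lambda s$. So $V^+$ is a positive rescaling of their Gale transform. It is generic, being part of a tower. By (G1), the complex $K(V^+)$ is the boundary of the convex hull of $P$ and $z$.

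Let $\tau$ be a facet of $P$. It has only $d$ vertices, so there is a least $i$ with $b_i \notin \tau$. By \eqref{e:lex} and the choice of $C$, the number
$$\varphi_\tau(z) \ = \ \frac{1}{\Lambda} \sum_{e \in V'} \lambda_e \, \varphi_\tau(z_e)$$
has the sign of $\lambda_{b_i}$. It is negative when $i > j$, that is, when $\sigma \subseteq \tau$, and it is positive otherwise.

Hence $z$ lies beyond the facets containing $\sigma$ and beneath all the others. Taking the convex hull with $z$ replaces the star of $\sigma$ by the cone from $z$ over its boundary $\partial\sigma * \lk_P\sigma$. This is the stellar subdivision at $\sigma$.
\end{proof}

\subsection{}

We finish with the base of the induction. The idea of pairing every form with a nearly opposite one goes back to Kortenkamp \cite{kor}.

\begin{proof}[Proof of Proposition~\ref{p:base}]
A polytope is a quotient of its bipyramid, which has one more dimension and two more vertices. By \eqref{e:link}, we may therefore assume that $P$ has exactly $n = d+4$ vertices. Perturb them into general position, and let $a_1, \dots, a_n$ be their Gale transform. This is a generic configuration of rank three.

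Choose a form $g$ that vanishes on none of the lines $\ker a_i \cap \ker a_j$, for $i \neq j$. Then choose $h$ so that $a_i, g, h$ are independent for every $i$. Consider the half-planes
$$H_i \ := \ \{a_i = 0, \ g \leq 0\}.$$
No nonzero vector lies in three of them, and any two meet in a ray on which $g < 0$. Fix $\delta > 0$ so small that both forms $u_\pm = -g \pm \delta h$ are positive on all these rays. At least one of $u_\pm$ is positive at every nonzero point of $H_i$, since their sum is nonnegative there and they do not both vanish.

The pair $\{a_i, \, -a_i + \eps g\}$ has a positive member at every point outside the closed cone
$$N_i \ := \ \{\eps g \leq a_i \leq 0\}.$$
As $\eps$ decreases to zero, $N_i$ shrinks to $H_i$. By compactness, for small $\eps$, every $x \neq 0$ has the following properties:
\begin{enumerate}
\item It lies in at most two of the cones $N_i$.
\item If it lies in one of them, then at least one of $u_\pm$ is positive at $x$.
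\item If it lies in two of them, then both of $u_\pm$ are positive at $x$.
\end{enumerate}

For $0 \leq k < n$, let $W_k$ consist of $u_+$, $u_-$, and the first $k+1$ pairs. It has $3+2k+1$ forms. By (1)--(3), the forms $u_\pm$ make up for all pairs without a positive member, so $\pos_{W_k}(x) \geq k+1$. Thus $W_{n-1}$ is a tower of order $n-1$ containing $a_1, \dots, a_n$.
\end{proof}

%
%
\end{document}
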